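\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Der}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Derandomization for Sums of Powers of Linear Forms\\
in Every Characteristic and on Small Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider black box identity testing for sums of powers of linear forms, with no independence assumption on the forms. More generally, we consider $n$-variate polynomials whose Hasse derivatives span a space of dimension at most $r$. Hitting sets of polynomial size for this class were recently found in characteristic $0$. The ones constructed here have two additional properties:
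\begin{itemize}
\item[(i)] They exist in every characteristic. For individual degree $\kappa$, we show that $O(n\kappa r^2)$ points given by a closed formula suffice.
\item[(ii)] At a polynomial cost, they can be placed in a very small grid. For individual degrees less than a prime $p$, in characteristic $0$ or $p$, we obtain a hitting set of size $n(pr\log n)^{O(1)}$ inside $\{0,\ldots,p-1\}^n$. For multilinear polynomials, a single subset of $\{0,1\}^n$ of size $(nr)^{O(1)}$ works over all fields at once.
\end{itemize}
The main tool is a $q$-difference equation. As applications, we detect low rank tensors by their sums over explicit boxes, and we reconstruct multilinear polynomials with few derivatives deterministically from Boolean queries.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field. We are interested in polynomials of the form
\begin{equation}\label{eq:waring}
f(x_1,\ldots,x_n)=\sum_{j=1}^s c_j\, l_j(x_1,\ldots,x_n)^d,
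\end{equation}
where the $c_j$ are constants and the $l_j$ are arbitrary linear forms. A \emph{hitting set} for a class of polynomials is a set of points on which no nonzero member of the class vanishes identically. An explicit hitting set of polynomial size yields a deterministic polynomial time black box identity test.

Koiran and Skomra~\cite{KS} constructed such a set over $\cc$ for linearly independent forms $l_j$, and recorded the general case as an open problem. In characteristic $0$, a solution was recently presented by Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu~\cite{BLMSSS}. It applies to every polynomial whose partial derivatives span a space of small dimension, and consists in substituting truncated Taylor series of $\log(1+it)$ for the variables $x_i$. These series are undefined in small characteristic. In characteristic $0$, they produce evaluation points whose coordinates have polynomially many bits.

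This paper addresses these two limitations:
\begin{itemize}
\item[(i)] We solve the identity testing problem for~(\ref{eq:waring}) in every characteristic.
\item[(ii)] We show that the evaluation points can be taken in a grid whose side is comparable to the individual degree of $f$. In characteristic $0$ we deduce this from (i), by reduction modulo a prime.
\end{itemize}
Throughout the paper, $\rho(f)$ is the dimension of the span of all Hasse derivatives of~$f$. For a polynomial of the form~(\ref{eq:waring}) we have $\rho(f)\leq s(d+1)$.

\subsection{Identity testing in every characteristic}

Our basic hitting set is an initial segment of the sequence of points
\begin{equation}\label{eq:walk}
P_t=\Bigl(\sum_{l=0}^{t-1}\frac{1}{q^l-a_1},\ldots,\sum_{l=0}^{t-1}\frac{1}{q^l-a_n}\Bigr),\qquad t=0,1,2,\ldots
\end{equation}
Here $q$ has large multiplicative order, and $1,a_1,\ldots,a_n$ lie in distinct cosets of the group generated by~$q$. Theorem~\ref{th:walk} states that a nonzero polynomial with $\rho(f)\leq r$ and individual degrees at most $\kappa$ cannot vanish at the first $n\kappa\binom r2+r$ of these points. There is no hypothesis on the characteristic, which may be smaller than the degree of $f$. For $\kappa=3$ and $r=2n+2$ the bound is optimal up to a constant factor (Remark~\ref{rem:optimal}).

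\subsection{Small evaluation points}

A nonzero polynomial of individual degrees less than $p$ cannot vanish on a full grid of side $p$, but this grid has $p^n$ points. For $p$ prime and $\rho(f)\leq r$, Theorem~\ref{th:grid} selects $n(pr\log n)^{O(1)}$ of them which are already enough. In particular, a sum of $s$ powers of degree $d$ over $\cc$ can be tested on $n(sd\log n)^{O(1)}$ points of $\{0,\ldots,2d\}^n$. Over $\ff_p$, the theorem applies to every function $\ff_p^n\to\ff_p$ whose reduced polynomial has few derivatives, and no query is made in an extension field.

For multilinear polynomials we can also remove all dependence on the field. Theorem~\ref{th:cube} provides one subset of the Boolean cube, of size $(nr)^{O(1)}$, which is a hitting set over every field.

\subsection{Our approach}

Consecutive points of~(\ref{eq:walk}) differ by a vector $\omega(\tau)$ which is a rational function of $\tau=q^t$. The translates of $f$ along the sequence therefore span a space of dimension at most $r$ over $\kk(\tau)$, and this space is stable under a $q$-difference operator. We prove that it contains the constant $1$. This gives a linear relation of low degree in $q^t$ between $1$ and $r$ consecutive values $f(P_t),f(P_{t+1}),\ldots$, so these values cannot remain $0$ for long. The possible obstructions are additive polynomials, such as linear forms or $x_1^p$ in characteristic $p$. A single argument on poles rules out all of them.

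To obtain small points, we first extract from $f$ a multihomogeneous component of top degree in at most $\log_2 r$ blocks of variables. We hit this component with Theorem~\ref{th:walk}, and then move the evaluation point down a tower of finite fields by interpolation.

\subsection{Comparison with previous hitting sets}

Saxena~\cite{Saxena} gave a polynomial time white box test for~(\ref{eq:waring}). Forbes and Shpilka~\cite{FS13} obtained quasi-polynomial hitting sets from the leading monomial argument recalled in Lemma~\ref{lem:cone}; see also~\cite{FGS}. For multilinear $f$ this argument shows that the $n^{O(\log r)}$ Boolean points of weight at most $\log_2 r$ suffice. Forbes, Saptharishi and Shpilka~\cite{FSS} reached size $S^{O(\log\log S)}$ for circuits of size $S$ of the form~(\ref{eq:waring}). We know of no published polynomial bound in small characteristic, or on the Boolean cube.

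The closest work is~\cite{BLMSSS}. Related constructions for noncommutative polynomials appear in~\cite{OpenAI,Lu}. The plan of our Section~\ref{sec:walk} comes from~\cite{BLMSSS}: substitute functions with rational increments, and bound the degree of a determinant of size at most $r$. We replace their derivation by a $q$-difference operator. This is the same move as the passage from Wronskians to folded Wronskians in coding theory~\cite{GK}, and pole arguments of our kind are classical in symbolic summation~\cite{Karr}. The descent steps of Sections~\ref{sec:grid} and~\ref{sec:cube} follow the idea of Bshouty's testers~\cite{Bshouty}. We prove the versions that we need.

\subsection{Future work}

In characteristic $0$, the existence of a polynomial size hitting set is not new; our contribution there concerns the form and the size of the points. We also fall short of two larger goals: polynomial size hitting sets over $\cc$ for sums of powers of quadratic forms, and for read-once oblivious branching programs. For the first class, quasi-polynomial size is known in general~\cite{Forbes} and polynomial size is known for large exponents~\cite{KST}. Our proof does not apply to either class, since the translates of such a polynomial may span a space of exponential dimension.

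\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects facts on Hasse derivatives and rational functions. The sequence~(\ref{eq:walk}) is analyzed in Section~\ref{sec:walk}. Grids of prime side are treated in Section~\ref{sec:grid}, and the Boolean cube in Section~\ref{sec:cube}. Section~\ref{sec:appli} contains the two applications.

\section{Preliminaries}\label{sec:prelim}

Monomials are ordered by total degree, and then lexicographically. For $a,b\in\nn^n$ we write $|a|=\sum_i a_i$ and $\binom ab=\prod_i\binom{a_i}{b_i}$. Logarithms are in base~$2$.

\subsection{Hasse derivatives}

The Hasse derivatives of $f\in\kk[x_1,\ldots,x_n]$ are defined by
\begin{equation}\label{eq:taylor}
f(x+y)=\sum_{b\in\nn^n}(\partial^{(b)}f)(x)\,y^b .
\end{equation}
They commute with translations, and they satisfy $\partial^{(b)}x^a=\binom ab x^{a-b}$ and $\partial^{(c)}\partial^{(b)}=\binom{b+c}{b}\partial^{(b+c)}$. In characteristic $0$ they are nonzero multiples of the usual derivatives.

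\begin{definition}
We denote by $\Der(f)$ the span of all the $\partial^{(b)}f$, including $f$ itself, and we set $\rho(f)=\dim\Der(f)$.
\end{definition}

If $f=\sum_a f_ax^a$, then $\rho(f)$ is the rank of the matrix
\begin{equation}\label{eq:catal}
\Bigl(\tbinom{b+c}{b}f_{b+c}\Bigr)_{b,c\in\nn^n}.
\end{equation}
In particular, it does not change under field extension. The space $\Der(f)$ is stable under Hasse derivatives, and hence under translations by~(\ref{eq:taylor}).

\begin{example}\label{ex:waring}
If $f$ is as in~(\ref{eq:waring}), its Hasse derivatives lie in the span of the $l_j^e$ with $0\leq e\leq d$. Hence $\rho(f)\leq s(d+1)$.
\end{example}

\begin{lemma}[see \cite{FS13,FGS}]\label{lem:cone}
Let $x^a$ be the leading monomial of a nonzero polynomial $f$. If the characteristic is $0$ or exceeds all the $a_i$, then $\prod_i(a_i+1)\leq\rho(f)$.
\end{lemma}
\begin{proof}
For $b\leq a$ componentwise we have $\binom ab\neq0$ in $\kk$, so $\partial^{(b)}f$ has leading monomial $x^{a-b}$. Polynomials with distinct leading monomials are linearly independent.
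\end{proof}

A \emph{coloring} is a map $\chi:[n]\to[k]$. It splits the variables into $k$ color classes. A polynomial has \emph{multidegree} $\alpha\in\nn^k$ if it is homogeneous of degree $\alpha_j$ in the $j$-th class for every $j$. We write $\pi_\alpha(f)$ for the component of $f$ of multidegree~$\alpha$.

\begin{lemma}\label{lem:component}
$\rho(\pi_\alpha(f))\leq\rho(f)\prod_j(\alpha_j+1)$.
\end{lemma}
\begin{proof}
Every nonzero derivative $\partial^{(b)}\pi_\alpha(f)$ equals $\pi_\beta(\partial^{(b)}f)$ for some $\beta\leq\alpha$. Thus $\Der(\pi_\alpha(f))\subseteq\sum_{\beta\leq\alpha}\pi_\beta(\Der(f))$.
\end{proof}

\subsection{Rational functions and $q$-differences}

For $q\in\kk^*$, let $\langle q\rangle$ be the multiplicative group generated by $q$. Its cardinality, possibly infinite, is the order of $q$.

\begin{lemma}\label{lem:rational}
Let $q,a\in\kk^*$, $\varphi\in\kk(\tau)$ and $\psi(\tau)=\varphi(q\tau)-\varphi(\tau)$.
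\begin{itemize}
\item[(i)] Assume that $\varphi$ is a quotient of two polynomials of degree at most $E$ and that $q$ has order greater than $E$. If $\psi=0$ then $\varphi\in\kk$.
\item[(ii)] If $a$ is a pole of $\psi$, then $\psi$ has another pole in $a\langle q\rangle$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $\varphi=A/B$. The polynomial $A(z)-\varphi(\tau)B(z)\in\kk(\tau)[z]$ has degree at most $E$ and vanishes at the $E+1$ distinct points $z=\tau,q\tau,\ldots,q^E\tau$. It is therefore $0$. Looking at a nonzero coefficient of $B$ gives $\varphi\in\kk$.

(ii) Suppose that $q$ has finite order $\nu$. Then $\sum_{l=0}^{\nu-1}\psi(q^l\tau)=0$. The term $l=0$ has a pole at $\tau=a$, so some term with $0<l<\nu$ has one too, and $q^la$ is a pole of~$\psi$. Suppose now that $q$ has infinite order. The set $L$ of integers $l$ such that $q^la$ is a pole of $\varphi$ is finite and nonempty. At each of the two distinct points $q^{\max L}a$ and $q^{\min L-1}a$, exactly one of $\varphi(\tau)$ and $\varphi(q\tau)$ has a pole. Both points are therefore poles of $\psi$.
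\end{proof}

\subsection{Two results from the literature}

\begin{theorem}[Combinatorial Nullstellensatz~\cite{Alon}]\label{th:alon}
Let $g\in\kk[z_1,\ldots,z_k]$ have total degree $|\alpha|$ and a nonzero coefficient on $z^\alpha$. If $S_j\subseteq\kk$ and $|S_j|>\alpha_j$ for all $j$, then $g$ is nonzero at some point of $S_1\times\cdots\times S_k$.
\end{theorem}

\begin{theorem}[perfect hashing~\cite{NSS}]\label{th:hash}
For $1\leq k\leq n$ and $n\geq 2$, one can construct in time $2^{O(k)}n^{O(1)}$ a family of $2^{O(k)}\log n$ colorings $[n]\to[k]$ such that every $k$-element subset of $[n]$ is mapped injectively by at least one of them.
\end{theorem}

\section{A hitting set in every characteristic}\label{sec:walk}

\begin{definition}
A tuple $(q,a_1,\ldots,a_n)$ of elements of $\kk^*$ is \emph{$E$-admissible} if $q$ has order greater than $E$ and $1,a_1,\ldots,a_n$ lie in distinct cosets of $\langle q\rangle$.
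\end{definition}

For such a tuple, all the points $P_t$ in~(\ref{eq:walk}) are well defined.

\begin{example}\label{ex:admissible}
The following tuples are $E$-admissible.
\begin{itemize}
\item[(i)] In characteristic $0$: $q=2$ and $a_i=2i+1$.
\item[(ii)] In $\ff_{R^2}$, where $R\geq\max(n,E+2)$: $q$ generates $\ff_R^*$ and $a_i=\theta+c_i$, where $\theta\notin\ff_R$ and $c_1,\ldots,c_n\in\ff_R$ are distinct.
\item[(iii)] In a field $\kk(q,\theta)$ of rational functions in two variables: $a_i=\theta^i$.
\end{itemize}
\end{example}

Given an admissible tuple, we set
$$\omega(\tau)=\Bigl(\frac1{\tau-a_1},\ldots,\frac1{\tau-a_n}\Bigr),$$
so that $P_{t+1}=P_t+\omega(q^t)$. Let $\sigma$ be the ring automorphism of $\kk(\tau)[x_1,\ldots,x_n]$ given by
$$(\sigma h)(\tau,x)=h(q\tau,\,x+\omega(\tau)).$$
It commutes with the Hasse derivatives in $x$. The next proposition says that $\sigma$ has no interesting invariants of low degree in $\tau$.

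\begin{proposition}\label{prop:invariant}
Let $(q,a_1,\ldots,a_n)$ be $E$-admissible. Assume that each coefficient of $h\in\kk(\tau)[x]$ is a quotient of two polynomials of degree at most $E$. If $\sigma h=h$, then $h$ does not depend on $x$.
\end{proposition}
\begin{proof}
Suppose that $h$ depends on $x$. Choose $b$ with $|b|$ maximal such that $u=\partial^{(b)}h$ depends on $x$, and write $u=\sum_c u_c(\tau)x^c$. We have $\sigma u=u$.

Let $c\neq0$. By the choice of $b$, the polynomial $\partial^{(c)}u=\binom{b+c}b\partial^{(b+c)}h$ does not depend on $x$. It is thus equal to its value at $x=0$, which is $u_c$. It is also fixed by $\sigma$, so $u_c(q\tau)=u_c(\tau)$. Since $u_c$ is an integer multiple of a coefficient of $h$, Lemma~\ref{lem:rational}.(i) gives $u_c\in\kk$.

Hence $u=u_0(\tau)+A(x)$, where $A=\sum_{c\neq0}u_cx^c$ is a nonzero element of $\kk[x]$. By~(\ref{eq:taylor}) we have $u(x+y)=u(x)+A(y)$, that is, $A(x+y)=A(x)+A(y)$. It follows that $A(x)=\sum_iA_i(x_i)$, where the $A_i$ are univariate polynomials without constant term. The equation $\sigma u=u$ now reads
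$$u_0(q\tau)-u_0(\tau)=-\sum_{i=1}^nA_i\Bigl(\frac1{\tau-a_i}\Bigr).$$
Pick $i$ with $A_i\neq0$. The right-hand side has a pole at $a_i$. It has no other pole in $a_i\langle q\rangle$, since the $a_j$ lie in distinct cosets. This contradicts Lemma~\ref{lem:rational}.(ii).
\end{proof}

\begin{theorem}\label{th:walk}
Let $\kk$ be any field, let $E=n\kappa\binom r2$, and let $(q,a_1,\ldots,a_n)$ be $E$-admissible. The points $P_0,\ldots,P_{E+r-1}$ of~(\ref{eq:walk}) form a hitting set for the polynomials $f\in\kk[x_1,\ldots,x_n]$ with individual degrees at most $\kappa$ and $\rho(f)\leq r$.
\end{theorem}
\begin{proof}
Let $f\neq0$ be such a polynomial, and set
$$g_j=\sigma^jf=f\bigl(x+\omega(\tau)+\omega(q\tau)+\cdots+\omega(q^{j-1}\tau)\bigr).$$
Note that
\begin{equation}\label{eq:eval}
g_j(q^t,P_t)=f(P_{t+j}).
\end{equation}
By~(\ref{eq:taylor}), all the $g_j$ lie in the $\kk(\tau)$-span of $\Der(f)$. Let $m$ be maximal such that $g_0,\ldots,g_{m-1}$ are linearly independent over $\kk(\tau)$, and let $M$ be their span. Then $1\leq m\leq r$. Since $g_m\in M$, we have $\sigma M\subseteq M$.

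We first bound degrees in $\tau$. Clearing denominators, we see that
$$G_j=g_j\cdot\prod_{l=0}^{j-1}\prod_{i=1}^n(q^l\tau-a_i)^\kappa$$
belongs to $\kk[\tau,x]$ and has degree at most $n\kappa j$ in $\tau$. Let $C$ be the matrix over $\kk[\tau]$ whose rows list the coefficients of $G_0,\ldots,G_{m-1}$, with one column for each monomial in $x$. Every minor of $C$ of size $m$ has degree at most $\sum_{j<m}n\kappa j\leq E$.

The nonzero elements of $M$ have exactly $m$ distinct leading monomials $\mu_1<\cdots<\mu_m$. The minor $\Delta(\tau)$ of $C$ on these $m$ columns is nonzero, because a nonzero element of $M$ has a nonzero coefficient on its own leading monomial. Let $h\in M$ have leading monomial $\mu_1$ and leading coefficient $1$. Its coefficients on $\mu_1,\ldots,\mu_m$ are $1,0,\ldots,0$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\Delta(\tau)\,h=\sum_{j=0}^{m-1}\gamma_j(\tau)\,G_j
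\end{equation}
where the $\gamma_j\in\kk[\tau]$ are the cofactors of the column $\mu_1$. Each coefficient of the right-hand side is $0$ or, up to sign, a minor of $C$ of size $m$. Each coefficient of $h$ is therefore a quotient of two polynomials of degree at most $E$.

Translations do not change leading terms, so $\sigma h$ also has leading monomial $\mu_1$ and leading coefficient $1$. The element $\sigma h-h$ of $M$ then involves only monomials smaller than $\mu_1$, and must be $0$. By Proposition~\ref{prop:invariant}, $h$ does not depend on~$x$. Hence $h=1$.

Assume now that $f$ vanishes at $P_0,\ldots,P_{E+r-1}$. For $0\leq t\leq E$, substitute $(\tau,x)=(q^t,P_t)$ in~(\ref{eq:cramer}). By~(\ref{eq:eval}) we obtain $\Delta(q^t)=0$. This gives $E+1$ distinct roots of a nonzero polynomial of degree at most $E$, a contradiction.
\end{proof}

\begin{remark}\label{rem:optimal}
Every cubic form in $n$ variables satisfies $\rho(f)\leq2n+2$. These forms make up a linear space, so a hitting set for them has at least $\binom{n+2}3$ points. Theorem~\ref{th:walk} gives $O(n^3)$ points for $\kappa=3$ and $r=2n+2$.
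\end{remark}

One can avoid the search for an admissible tuple by specializing Example~\ref{ex:admissible}.(iii). Let $N=n\kappa\binom r2+r$. Denote by $P_t(q,\theta)$ the point~(\ref{eq:walk}) with $a_i=\theta^i$, and set
$$W(q,\theta)=\prod_{l=0}^{N-1}\prod_{i=1}^n(q^l-\theta^i).$$
For $t<N$, both $W$ and the coordinates of $WP_t$ are polynomials in $q$ and $\theta$ with integer coefficients, of degree at most $w=nN(N+n)$.

\begin{corollary}\label{cor:anyfield}
Let $\kk$ be any field and let $S\subseteq\kk$ have more than $(d+1)w$ elements. Let $f\neq0$ have degree at most $d$, individual degrees at most $\kappa$, and $\rho(f)\leq r$. Then there are $q,\theta\in S$ and $t<N$ such that $W(q,\theta)\neq0$ and $f(P_t(q,\theta))\neq0$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:walk} over $\kk(q,\theta)$, the rational function $f(P_t)$ is nonzero for some $t<N$. Then $W\cdot W^df(P_t)$ is a nonzero polynomial of degree at most $(d+1)w$, so it is nonzero somewhere on $S^2$.
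\end{proof}

With Example~\ref{ex:waring}, this is a hitting set of size $(nds)^{O(1)}$ for the polynomials~(\ref{eq:waring}) over every field with polynomially many elements. For smaller fields, an extension of logarithmic degree suffices.

\section{Hitting sets in small grids}\label{sec:grid}

The goal of this section is the following result.

\begin{theorem}\label{th:grid}
Given a prime $p$ and integers $n,r\geq2$, one can construct in time $(npr)^{O(1)}$ a set $H\subseteq\{0,\ldots,p-1\}^n$ of size $n(pr\log n)^{O(1)}$ with the following property. Over every field of characteristic $0$ or $p$, $H$ is a hitting set for the polynomials $f$ with individual degrees less than $p$ and $\rho(f)\leq r$.
\end{theorem}

The total degree of $f$ may exceed $p$, so we cannot pass from an extension field to $\ff_p$ by interpolating along a single curve. We will interpolate separately in several groups of variables.

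\subsection{Descent to the prime field}

\begin{lemma}\label{lem:descent}
Let $u\in\ff_{Q^m}^n$ and fix a partition of the variables into $g$ groups. One can list at most $Q^g$ points of $\ff_Q^n$ with the following property. Let $F$ be a polynomial over a field containing $\ff_{Q^m}$, of degree at most $e$ in each group, where $e(m-1)<Q$. If $F(u)\neq0$, then $F$ is nonzero at one of the listed points.
\end{lemma}
\begin{proof}
Let $\theta$ generate $\ff_{Q^m}$ over $\ff_Q$, and write $u_i=U_i(\theta)$ with $U_i\in\ff_Q[y]$ of degree less than $m$. Let $\gamma(i)$ be the group of $x_i$. We list the points $(U_1(y_{\gamma(1)}),\ldots,U_n(y_{\gamma(n)}))$ for $y\in\ff_Q^g$. The value of $F$ at such a point is a polynomial in $y$ of individual degrees less than $Q$. This polynomial is nonzero at $(\theta,\ldots,\theta)$, and therefore at some point of $\ff_Q^g$.
\end{proof}

\begin{proposition}\label{prop:multi}
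Let $n,r\geq2$, let $\chi:[n]\to[k]$ be a coloring, and let $\alpha\in\{1,\ldots,p-1\}^k$ satisfy $\prod_j(\alpha_j+1)\leq r$. One can construct in time $(npr)^{O(1)}$ a set $U_p(\chi,\alpha)\subseteq\ff_p^n$ of size $n(pr\log n)^{O(1)}$ which is a hitting set, over every field of characteristic $p$, for the polynomials $F$ of multidegree $\alpha$ with $\rho(F)\leq r^2$.
\end{proposition}
\begin{proof}
Let $D=|\alpha|$; note that $D<r$. By concavity, $\log(1+z)\geq z\log p/(p-1)$ for $0\leq z\leq p-1$. Summing over the values $z=\alpha_j$ gives
\begin{equation}\label{eq:budget}
\frac{D\log p}{p-1}\leq\log r.
\end{equation}
Set $N=nr^5$ and $m_0=2\lceil\log(N+2)\rceil$. Let $Q$ be the smallest number of the form $p^{2^h}$ which exceeds $rm_0$, so that $Q\leq\max(p,(rm_0)^2)$. Let $m$ be the smallest even integer with $Q^{m/2}\geq N+2$. Then $m\leq m_0$. The field $\ff_{Q^m}$ has at most $Q^2(N+2)^2$ elements, so it can be constructed, with all the generators that we need, by exhaustive search. We may assume that the field of coefficients of $F$ contains it.

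We apply Theorem~\ref{th:walk} and Example~\ref{ex:admissible}.(ii), with the bound $r$ on individual degrees and the bound $r^2$ on $\rho$. This gives a hitting set in $\ff_{Q^m}^n$ with $nr\binom{r^2}2+r^2\leq N$ points. Since $D(m-1)<Q$, we can apply Lemma~\ref{lem:descent} to each of them with a single group. We obtain a hitting set in $\ff_Q^n$ with at most $NQ$ points.

Next we descend from $\ff_{R^2}$ to $\ff_R$, successively for $R=p^{2^{h-1}},\ldots,p^2,p$. At the step $R$, we scan the color classes and pack them into groups in which $F$ has degree at most $R-1$. A new group is opened only when the next class does not fit in the current one. This is possible because $\alpha_j<p\leq R$. Two consecutive groups have total degree at least $R$, so there are at most $1+2D/R$ groups. By Lemma~\ref{lem:descent}, the step multiplies the number of points by at most $R^{1+2D/R}$.

The product of all the values of $R$ is less than $Q$. Moreover,
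$$\sum_R\frac{2D\log R}{R}\leq2D\log p\sum_{j\geq1}\frac j{p^j}=\frac{2Dp\log p}{(p-1)^2}\leq4\log r$$
by~(\ref{eq:budget}). The final set therefore has at most $NQ^2r^4$ points.
\end{proof}

\subsection{Characteristic $p$}\label{sec:charp}

The set $H$ of Theorem~\ref{th:grid} consists of the origin and of the points of $\ff_p^n$ produced as follows. We identify $\ff_p$ with $\{0,\ldots,p-1\}$.
\begin{enumerate}
\item Enumerate the sequences $\alpha\in\{1,\ldots,p-1\}^k$ with $1\leq k\leq n$ and $\prod_j(\alpha_j+1)\leq r$.
\item For each $\alpha$, enumerate the colorings $\chi:[n]\to[k]$ of Theorem~\ref{th:hash}.
\item For each $u\in U_p(\chi,\alpha)$ and each $z\in\prod_j\{0,\ldots,\alpha_j\}$, output the point $(z_{\chi(1)}u_1,\ldots,z_{\chi(n)}u_n)$.
\end{enumerate}

Let $T(y)$ count the finite sequences of integers $\geq2$ whose product is at most~$y$. We have $T(y)=1$ for $1\leq y<2$. For $y\geq2$, induction gives
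$$T(y)=1+\sum_{2\leq i\leq y}T(y/i)\leq1+(\pi^2/6-1)y^2\leq y^2.$$
There are thus at most $r^2$ choices at step 1. Since $2^k\leq r$, there are $r^{O(1)}\log n$ choices at step 2. There are at most $r$ choices of $z$ at step 3. The bounds on size and running time follow.

\begin{proof}[Proof of Theorem~\ref{th:grid} in characteristic $p$]
A nonzero constant is hit by the origin. Otherwise, let $x^a$ be the leading monomial of $f$ and let $k\geq1$ be the number of variables in it. Choose a coloring $\chi$ from Theorem~\ref{th:hash} which gives distinct colors to these variables, and let $\alpha$ be the multidegree of $x^a$. By Lemma~\ref{lem:cone}, $\alpha$ is enumerated at step~1.

The component $F=\pi_\alpha(f)$ is nonzero since it contains $x^a$, and $\rho(F)\leq r^2$ by Lemma~\ref{lem:component}. Hence $F(u)\neq0$ for some $u\in U_p(\chi,\alpha)$. Consider
$$g(z_1,\ldots,z_k)=f(z_{\chi(1)}u_1,\ldots,z_{\chi(n)}u_n).$$
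Its degree is at most $\deg f=|\alpha|$, and its coefficient on $z^\alpha$ is $F(u)$. By Theorem~\ref{th:alon}, $g$ is nonzero at one of the points $z$ of step 3.
\end{proof}

\subsection{Characteristic $0$}

\begin{proof}[Proof of Theorem~\ref{th:grid} in characteristic $0$]
By Chevalley's extension theorem \cite[Section~3.1]{EP}, the $p$-adic valuation of the rationals extends to a valuation of $\kk$. Let $O$ be its valuation ring; the residue field has characteristic $p$. Dividing $f$ by a coefficient of minimal valuation, we may assume that $f\in O[x]$ and that its reduction $\bar f$ is nonzero.

The matrix~(\ref{eq:catal}) of $\bar f$ is the reduction of the matrix of $f$. Vanishing minors still vanish after reduction, so $\rho(\bar f)\leq\rho(f)\leq r$. The individual degrees of $\bar f$ are less than $p$. By Section~\ref{sec:charp}, $\bar f$ is nonzero at the reduction of some integer point $v\in H$. Hence $f(v)\neq0$.
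\end{proof}

The reduction of a short sum of powers need not be given to us as a short sum of powers, since the constants in~(\ref{eq:waring}) may have negative valuation. This is why it is important to work with $\rho$. Taking a prime $p$ with $d<p\leq2d$, we obtain:

\begin{corollary}
In characteristic $0$, the polynomials of the form~(\ref{eq:waring}) have an explicit hitting set of size $n(sd\log n)^{O(1)}$ inside $\{0,\ldots,2d\}^n$.
\end{corollary}

\section{One Boolean hitting set for all fields}\label{sec:cube}

For $p=2$, Theorem~\ref{th:grid} gives a Boolean hitting set in characteristics $0$ and $2$. To cover all characteristics at once we need a counterpart of Lemma~\ref{lem:descent} for integers. Given a coloring $\chi:[n]\to[k]$, we call a polynomial \emph{set-multilinear} if it has multidegree $(1,\ldots,1)$.

\begin{lemma}\label{lem:digits}
There is an absolute constant $b_0\geq8$ for which the following holds. Given $\chi:[n]\to[k]$ and $u\in\{0,\ldots,2^b-1\}^n$, one can construct in time $(nb2^k)^{O(1)}$ a set $B(u)\subseteq\{0,1\}^n$ of size $(b2^k)^{O(1)}$ with this property. Let $F$ be set-multilinear over a field $\kk$, and assume either that $b\leq b_0$, or that the characteristic of $\kk$ is $0$ or larger than $b^2$. If $F(u)\neq0$, then $F$ is nonzero at some point of $B(u)$.
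\end{lemma}
\begin{proof}
Suppose that $b\leq b_0$. By binary expansion, the restriction of $u$ to each color class is a linear combination of $b$ Boolean vectors. We choose one of them for each class, in all $b^k$ possible ways, and conclude by multilinearity.

Suppose that $b>b_0$, and let $m=\lceil\sqrt b\rceil$. Expansion in base $2^m$ gives $u_i=U_i(2^m)$, where $U_i$ has degree less than $m$ and coefficients in $\{0,\ldots,2^m-1\}$. Pack the color classes into $g=\lceil k/b\rceil$ groups of at most $b$ classes, and let $\gamma(i)$ be the group of $x_i$. The polynomial $F(U_1(y_{\gamma(1)}),\ldots,U_n(y_{\gamma(n)}))$ is nonzero and has individual degrees less than $b^2$. By the hypothesis on $\kk$, it is nonzero at some $y\in\{0,\ldots,b^2-1\}^g$.

We have replaced $u$ by at most $b^{2g}\leq b^2\,2^{2k(\log b)/b}$ points. Their coordinates are nonnegative integers smaller than $m2^mb^{2m}$. If $b_0$ is large enough, this bound is at most $2^{b'}$ with $b'=\lfloor b^{2/3}\rfloor$. We repeat the construction with $b'$ until the bit length is at most $b_0$. The product of the factors $b^2$ over all rounds is at most the sixth power of the initial $b$. The sum of the terms $(\log b)/b$ is $O(1)$, since $b$ is at least halved in each round.
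\end{proof}

\begin{proposition}\label{prop:boolean}
Let $n,r\geq 2$ and let $\chi:[n]\to[k]$ be a coloring with $2^k\leq r$. One can construct in time $(nr)^{O(1)}$ a set $U(\chi)\subseteq\{0,1\}^n$ which is a hitting set, over every field, for the set-multilinear polynomials $F$ with $\rho(F)\leq r^2$.
\end{proposition}
\begin{proof}
We begin with large characteristic. Take $N$, $W$ and $w$ as in Corollary~\ref{cor:anyfield}, for $\kappa=1$ and the bound $r^2$ on $\rho$. Let $S=\{0,\ldots,(k+1)w\}$. Form all the integer vectors $v=(WP_t)(q,\theta)$ with $t<N$ and $q,\theta\in S$. Write each of them as $v=v^+-v^-$, where $v^+$ and $v^-$ are its positive and negative parts, and list the vectors $u=v^++yv^-$ for $y=0,\ldots,k$. This list has size $(nr)^{O(1)}$, and its coordinates have at most $b=(nr)^{O(1)}$ bits. Let $L=\max((k+1)w,b^2)$.

Assume that the characteristic is $0$ or larger than $L$, and that $F\neq0$. Since $F(WP_t)=W^kF(P_t)$, Corollary~\ref{cor:anyfield} provides a vector $v$ with $F(v)\neq0$. The polynomial $F(v^++yv^-)$ has degree at most $k$ in $y$ and is nonzero at $y=-1$. Hence $F(u)\neq0$ for some $u$ in the list, and $F$ is hit by $B(u)$.

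Assume now that the characteristic is a prime $p\leq L$. By Proposition~\ref{prop:multi}, $F(u)\neq0$ for some $u\in U_p(\chi,(1,\ldots,1))$. We view $u$ as an integer vector with coordinates of $b_p=\lceil\log p\rceil$ bits. If $b_p>b_0$ then $p>2^{b_p-1}>b_p^2$. Lemma~\ref{lem:digits} therefore applies in all cases, and $F$ is hit by $B(u)$.

We take for $U(\chi)$ the union of all these sets $B(u)$, over the first list and over all primes $p\leq L$.
\end{proof}

\begin{theorem}\label{th:cube}
Given $n,r\geq2$, one can construct in time $(nr)^{O(1)}$ a set $H\subseteq\{0,1\}^n$ which is a hitting set, over every field, for the multilinear polynomials $f$ with $\rho(f)\leq r$.
\end{theorem}
\begin{proof}
The set $H$ consists of the origin and of the points $(z_{\chi(1)}u_1,\ldots,z_{\chi(n)}u_n)$, where $1\leq k\leq\min(n,\log r)$, $\chi:[n]\to[k]$ is a coloring from Theorem~\ref{th:hash}, $u\in U(\chi)$ and $z\in\{0,1\}^k$.

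Let $f$ be nonconstant, of degree $k$. Lemma~\ref{lem:cone} applies in every characteristic because $f$ is multilinear, and it gives $2^k\leq r$. Choose $\chi$ injective on the variables of the leading monomial of $f$. Then $F=\pi_{(1,\ldots,1)}(f)$ is nonzero and $\rho(F)\leq r^2$ by Lemma~\ref{lem:component}. Hence $F(u)\neq0$ for some $u\in U(\chi)$. This value is the coefficient of $z_1\cdots z_k$ in $f(z_{\chi(1)}u_1,\ldots,z_{\chi(n)}u_n)$, a polynomial of degree at most $k$. We conclude by Theorem~\ref{th:alon}.
\end{proof}

\section{Low rank tensors and reconstruction}\label{sec:appli}

\subsection{Detecting a tensor by box sums}

A \emph{box} is a subset of $[m]^k$ of the form $I_1\times\cdots\times I_k$. A \emph{flattening} of a tensor $T\in(\kk^m)^{\otimes k}$ is the matrix obtained by using some of its $k$ indices for the rows and the others for the columns. If $T$ has rank or border rank at most $s$, all its flattenings have rank at most $s$.

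\begin{corollary}\label{cor:boxes}
One can construct in time $(ms2^k)^{O(1)}$ a family of boxes of $[m]^k$ with the following property. Over any field, a nonzero tensor whose flattenings all have rank at most $s$ has a nonzero sum of entries on one of these boxes.
\end{corollary}
\begin{proof}
Let $F=\sum T_{i_1\ldots i_k}x_{1,i_1}\cdots x_{k,i_k}$. A nonzero derivative of $F$ involves at most one variable from each of the $k$ blocks. Those involving a given set of blocks span a space whose dimension is the rank of a flattening. Hence $\rho(F)\leq2^ks$. The value of $F$ at a Boolean point is a box sum, so Theorem~\ref{th:cube} applies.
\end{proof}

For comparison, the rank one tests of Forbes and Shpilka~\cite{FS12} for tensors of rank $s$ over large fields have size $km\,s^{O(\log k)}$. In Corollary~\ref{cor:boxes} the exponent of $s$ does not depend on $k$. A factor $2^{\Omega(k)}$ is unavoidable for boxes. Indeed, take $m=2$ and a tensor product of $k$ independent random nonzero vectors of $\ff_2^2$. Its sum on a fixed box is nonzero with probability at most $(2/3)^k$, so at least $(3/2)^k$ boxes are needed.

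\subsection{Reconstruction from small queries}

Finally, we use our hitting sets in place of the equivalence queries in the learning of multiplicity automata~\cite{BBBKV}. Let $\Delta_if=f(x+e_i)-f(x)$, and write $\Delta^b=\prod_i\Delta_i^{b_i}$.

\begin{corollary}\label{cor:learn}
Let $f$ be a nonzero multilinear polynomial over any field, with $\rho(f)\leq r$. Using $(nr)^{O(1)}$ evaluations of $f$ on $\{0,1\}^n$, arithmetic operations and equality tests, one can deterministically compute commuting matrices $N_1,\ldots,N_n$ of size at most $r$ and vectors $\lambda,v$ such that
$$f(x)=\lambda^T(I+x_1N_1)\cdots(I+x_nN_n)\,v.$$
\end{corollary}
\begin{proof}
Each $g\in\Der(f)$ is multilinear and satisfies $\rho(g)\leq r$. Restriction to the set $H$ of Theorem~\ref{th:cube} is therefore injective on $\Der(f)$. Hence linear dependencies between the $\Delta^bf$ can be computed from their values on $H$.

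Order exponent vectors like monomials. Let $B$ be the set of those $b$ for which $\Delta^bf$ is not in the span of the $\Delta^cf$ with $c<b$. Then $|B|\leq r$, and $B\subseteq\{0,1\}^n$ since $\Delta_i^2f=0$. Applying $\Delta_i$ to a linear relation shows that $b\notin B$ implies $b+e_i\notin B$. Thus $B$ is closed under taking subsets, and $2^{|b|}\leq r$ for all $b\in B$.

Let $c=b+e_i$ with $b\in B$. If $c_i=2$ then $\Delta^cf=0$. Otherwise, $\Delta^cf$ does not depend on the variables in the support of $c$, and its value at a Boolean point is a signed sum of $2^{|c|}\leq2r$ values of $f$ at Boolean points. We can therefore compute $B$ as follows. Start from $\{0\}$. Repeatedly take the smallest unexamined vector $c=b+e_i$ with $b$ already found, and keep it if $\Delta^cf$ is independent of the polynomials already kept. At most $nr$ vectors are examined.

The same computation gives the matrix $N_i$ of $\Delta_i$ in the basis $(\Delta^bf)_{b\in B}$. Let $v$ be the coordinate vector of $f$ and let $\lambda_b=(\Delta^bf)(0)$. The required formula is the expansion $f(x)=\sum_{c\in\{0,1\}^n}(\Delta^cf)(0)\,x^c$.
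\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alon} N.~Alon. Combinatorial Nullstellensatz. \emph{Combinatorics, Probability and Computing}, 8:7--29, 1999.

\bibitem{BBBKV} A.~Beimel, F.~Bergadano, N.~H. Bshouty, E.~Kushilevitz and S.~Varricchio. Learning functions represented as multiplicity automata. \emph{Journal of the ACM}, 47(3):506--530, 2000.

\bibitem{BLMSSS} S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri and A.~K. Sinhababu. Hitting sets from derivations: Waring rank and noncommutative ABPs. arXiv:2609.34436, 2026.

\bibitem{Bshouty} N.~H. Bshouty. Testers and their applications. In \emph{Proc. ITCS}, 2014.

\bibitem{EP} A.~J. Engler and A.~Prestel. \emph{Valued Fields}. Springer, 2005.

\bibitem{Forbes} M.~A. Forbes. Deterministic divisibility testing via shifted partial derivatives. In \emph{Proc. FOCS}, 2015.

\bibitem{FGS} M.~A. Forbes, S.~Ghosh and N.~Saxena. Towards blackbox identity testing of log-variate circuits. In \emph{Proc. ICALP}, 2018.

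\bibitem{FSS} M.~A. Forbes, R.~Saptharishi and A.~Shpilka. Hitting sets for multilinear read-once algebraic branching programs, in any order. In \emph{Proc. STOC}, 2014.

\bibitem{FS12} M.~A. Forbes and A.~Shpilka. On identity testing of tensors, low-rank recovery and compressed sensing. In \emph{Proc. STOC}, 2012.

\bibitem{FS13} M.~A. Forbes and A.~Shpilka. Explicit Noether normalization for simultaneous conjugation via polynomial identity testing. In \emph{Proc. RANDOM}, 2013.

\bibitem{GK} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36(2):161--185, 2016.

\bibitem{KST} N.~Kaplan, A.~Shpilka and Y.~Tal. PIT and reconstruction for sums of powers. arXiv:2611.07106, 2026.

\bibitem{Karr} M.~Karr. Summation in finite terms. \emph{Journal of the ACM}, 28(2):305--350, 1981.

\bibitem{KS} P.~Koiran and M.~Skomra. Derandomization and absolute reconstruction for sums of powers of linear forms. \emph{Theoretical Computer Science}, 887:63--84, 2021.

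\bibitem{Lu} Z.~Lu. Explicit matrix hitting points for noncommutative algebraic branching programs. arXiv:2610.37677, 2026.

\bibitem{NSS} M.~Naor, L.~J. Schulman and A.~Srinivasan. Splitters and near-optimal derandomization. In \emph{Proc. FOCS}, 1995.

\bibitem{OpenAI} OpenAI. One rational matrix hitting point for noncommutative formulas. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Saxena} N.~Saxena. Diagonal circuit identity testing and lower bounds. In \emph{Proc. ICALP}, 2008.

\end{thebibliography}

\end{document}
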